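\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thP}{Theorem PVZZ}
\newtheorem*{thE}{Theorem E}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\begin{document}

\title{Inhomogeneous Diophantine Approximation on $M_0$-sets:\\ the exact error term and the critical rate of decay}
\author{Claude}
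\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on $[0,1]$ with $|\wh\mu(t)|\ll(\log|t|)^{-A}$, and let $(q_n)$ be a sequence of natural numbers which is either lacunary ($k=1$) or composed of $k$ fixed primes. For $A>2k$, Pollington, Velani, Zafeiropoulos and Zorin proved an asymptotic formula, with main term $2\Psi=2\sum_{n\le N}\psi(q_n)$, for the number of solutions of $\|q_nx-\gamma\|\le\psi(q_n)$ at $\mu$-almost every $x$. We determine the best possible error term for every $A>2k$, in the form of a series test. In particular, the error is $O(\Psi^{1/2}(\log\Psi)^{\kappa+\ve})$, where $\kappa=3/2$ if $A<4k$ and $\kappa=1/(2\lfloor A/2k\rfloor)$ if $A\ge4k$, and this is false with $\ve=0$. We also show that at $A=2k$ even the divergence half of the associated Khintchine-type theorem fails. This disproves the suggestion of those authors that $A>k$ should suffice.
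\end{abstract}

\section{Introduction and results}

\subsection{Motivation and lacunary results}

Let $\mu$ be a probability measure on $\I:=[0,1]$ whose Fourier transform $\wh\mu(t):=\int e^{-2\pi itx}\dd\mu(x)$ satisfies
\begin{equation}\label{decay}
\wh\mu(t)=O\big((\log|t|)^{-A}\big)\qquad\text{as }|t|\to\infty
\end{equation}
for some $A>0$. Thus the support of $\mu$ is an $M_0$-set. Throughout, $\cA=(q_n)_{n\in\N}$ is a strictly increasing sequence of natural numbers, $\gamma\in\I$, and $\psi:\N\to(0,1/2]$. With $\|\cdot\|$ the distance to the nearest integer, put
\[
R(x,N):=\#\{n\le N:\|q_nx-\gamma\|\le\psi(q_n)\},\qquad \Psi(N):=\sum_{n\le N}\psi(q_n),
\]
and let $W_\cA(\gamma;\psi)$ be the set of $x\in\I$ for which $R(x,N)\to\infty$. The sequence $\cA$ is \emph{lacunary} if $q_{n+1}/q_n\ge K$ for all $n$ and some $K>1$. Our starting point is the following result of Pollington, Velani, Zafeiropoulos and Zorin \cite[Theorem 1]{PVZZ}.

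\begin{thP}
If $\cA$ is lacunary and \eqref{decay} holds with $A>2$, then for every $\ve>0$ and $\mu$-almost all $x$
\[
R(x,N)=2\Psi(N)+O\big(\Psi(N)^{2/3}(\log(\Psi(N)+2))^{2+\ve}\big).
\]
\end{thP}

It is natural to ask how large the error can really be, and whether the hypothesis $A>2$ is needed. The next theorem answers both questions. Define
\[
\kappa(A):=\frac32\quad(2<A<4),\qquad\qquad \kappa(A):=\frac1{2\lfloor A/2\rfloor}\quad(A\ge4).
\]

\begin{thm}\label{lac}
\begin{itemize}
\item[\rm(a)] Let $\cA$ be lacunary, let \eqref{decay} hold with $A>2$, and suppose that $\Psi(N)\to\infty$. Then for every $\ve>0$ and $\mu$-almost all $x$
\begin{equation}\label{laccount}
R(x,N)=2\Psi(N)+O\big(\Psi(N)^{1/2}(\log\Psi(N))^{\kappa(A)+\ve}\big)\qquad\text{as }N\to\infty.
\end{equation}
\item[\rm(b)] Let $\cA$ consist of the powers of $2$. For every $A>2$ and every $\gamma$ there are $\mu$ and $\psi$ as in {\rm(a)} such that \eqref{laccount} with $\ve=0$ fails for $\mu$-almost all $x$.
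\item[\rm(c)] For the same $\cA$ and every $\gamma$ there are $\mu$ and $\psi$ such that \eqref{decay} holds with $A=2$ and $\Psi(N)\to\infty$, but $\mu(W_\cA(\gamma;\psi))=0$.
\end{itemize}
\end{thm}

\begin{rem}
If $\wh\mu$ decays faster than every power of the logarithm, as it does for Kaufman's measures on the badly approximable numbers, the error is $O(\Psi^{1/2}(\log\Psi)^\ve)$. By (b), no fixed $A$ yields an error of the size given by the law of the iterated logarithm.
\end{rem}

\subsubsection{Connection to previous works}

The best earlier error term known to us under the hypotheses of Theorem PVZZ is $\Psi^{1/2}(\log\Psi)^{2+\ve}$. It is due to Tan and Zhou; see \cite{TZ1} and the one-dimensional case of \cite{TZ2}. The exponent $2+\ve$ also appears in the non-lacunary results of \cite{PVZZ} recalled below, and in their extension by Pavlenkov and Zorin \cite{PZ} to other rates of decay. For targets that do not shrink and measures with polynomial decay, Technau and Zafeiropoulos \cite{TeZ} proved a bounded law of the iterated logarithm.

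Roughly speaking, for a sequence of exponential growth \eqref{decay} controls the correlations of order less than $A$ between the events $\|q_nx-\gamma\|\le\psi(q_n)$. When these events are rare, it does not control correlations of order greater than $A$. There is a parallel in computer science: Derksen, Ivanov, Lee and Viola \cite{DILV} showed that small-bias distributions on the discrete cube satisfy no better tail bounds than distributions with bounded independence.

Several classical ideas enter the proofs. We use the dyadic decomposition of Rademacher and Menshov, and the Hilbert matrix behind Menshov's example for orthogonal series (see \cite{KS}). Our measures are generalised Riesz products. Equations in $S$-units were used by Philipp \cite{Ph} to obtain independence along smooth numbers.

\subsection{Beyond lacunarity}

Let $\cS=\{p_1,\dots,p_k\}$ be a set of $k$ primes, and let $\cA_\cS$ be the increasing sequence of all natural numbers with no prime factor outside $\cS$. Consider the growth condition
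\begin{equation}\label{growth}
\log q_n\gg n^{1/B}\qquad(n\ge2),
\end{equation}
where $B>0$. It holds with $B=1$ for lacunary sequences and with $B=k$ for $\cA\subseteq\cA_\cS$. Under \eqref{decay} and \eqref{growth}, it follows from \cite[Theorem 2]{PVZZ} that
\begin{equation}\label{conv}
A>B\quad\text{and}\quad\sum_n\psi(q_n)<\infty\qquad\Longrightarrow\qquad\mu(W_\cA(\gamma;\psi))=0.
\end{equation}
For $\cA\subseteq\cA_\cS$ and $A>2k$, the counting formula with error $\Psi^{1/2}(\log\Psi)^{2+\ve}$ is \cite[Theorem 3]{PVZZ}. To describe the exact error, for $A>2B$ set
\[
r:=2\Big\lfloor\frac A{2B}\Big\rfloor,\qquad
\Lambda(L):=\begin{cases}L^{1/2}\log L&\text{if }r=2,\\ L^{1/2}&\text{if }r\ge4.\end{cases}
\]
Let $\omega:[1,\infty)\to[1,\infty)$ be any non-decreasing function. The next two theorems are our main result.

\begin{thm}\label{upper}
Let $\cA$ be lacunary or contained in $\cA_\cS$. Suppose that \eqref{decay} and \eqref{growth} hold with $A>2B$, and that $\Psi(N)\to\infty$. If $\sum_{j\ge1}\omega(2^j)^{-r}<\infty$, then for $\mu$-almost all $x$
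\[
R(x,N)=2\Psi(N)+O\big(\Lambda(\Psi(N))\,\omega(\Psi(N))\big)\qquad\text{as }N\to\infty.
\]
\end{thm}

\begin{thm}\label{lower}
Let $\cA=\cA_\cS$, $B=k$, $A>2k$ and $\gamma\in\I$. If $\sum_{j\ge1}\omega(2^j)^{-r}=\infty$, then there are $\mu$ satisfying \eqref{decay} and $\psi$ with $\Psi(N)\to\infty$ such that for $\mu$-almost all $x$
\[
\limsup_{N\to\infty}\frac{|R(x,N)-2\Psi(N)|}{\Lambda(\Psi(N))\,\omega(\Psi(N))}=\infty.
\]
\end{thm}

After Corollary 2 of \cite{PVZZ} it is suggested that, for $\cA\subseteq\cA_\cS$, divergence of $\sum\psi(q_n)$ should imply $\mu(W_\cA(\gamma;\psi))=1$ as soon as $A>k$. This is not so. The exact conditions are $A>2k$ for divergence and $A>k$ for convergence.

\begin{thm}\label{crit}
Let $\cA=\cA_\cS$ and $\gamma\in\I$.
\begin{itemize}
\item[\rm(a)] There are $\mu$ satisfying \eqref{decay} with $A=2k$ and $\psi$ with $\sum\psi(q_n)=\infty$ such that $\mu(W_\cA(\gamma;\psi))=0$.
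\item[\rm(b)] There are $\mu$ satisfying \eqref{decay} with $A=k$ and $\psi$ with $\sum\psi(q_n)<\infty$ such that $\mu(W_\cA(\gamma;\psi))=1$.
\end{itemize}
\end{thm}

Theorem \ref{lac} follows from these statements on taking $B=1$, $\cS=\{2\}$ and $\omega(L)=(1+\log L)^{1/r+\ve}$.

We also sharpen the general theorem of \cite{PVZZ}. For $\alpha\in(0,1)$, call $\cA$ \emph{$\alpha$-separated} if there is an $m_0$ such that $1\le|sq_m-tq_n|<q_m^\alpha$ has no solution with $m_0\le m<n$, $s,t\in\N$ and $s\le m^3$. This is less demanding than the definitions in \cite{PVZZ} and \cite{PZ}, which have $m^{12}$ and $m^5$ in place of $m^3$. Put
\[
E(N):=\sum_{1\le m<n\le N}(q_m,q_n)\min\Big(\frac{\psi(q_m)}{q_m},\frac{\psi(q_n)}{q_n}\Big).
\]

\begin{thm}\label{sep}
Let $\cA$ be $\alpha$-separated and let \eqref{decay} and \eqref{growth} hold with any $A,B>0$. Then for every $\ve>0$ and $\mu$-almost all $x$
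\[
R(x,N)=2\Psi(N)+O\big(\Phi(N)^{1/2}(\log(\Phi(N)+2))^{3/2+\ve}\big),
\]
where $\Phi(N):=\Psi(N)+E(N)+\sum_{n\le N}n^{1-A/B}\log^2(2n)$.
\end{thm}

For $A>2B$ the last sum is bounded, and we obtain \cite[Theorem 4]{PVZZ} with $3/2+\ve$ in place of $2+\ve$. The sequence $\cA_\cS$ is $\alpha$-separated and has $E(N)\ll\Psi(N)$ \cite[\S6]{PVZZ}, so by Theorem \ref{lower} the exponent $3/2$ cannot be lowered.

\begin{rem}
The functions $\psi$ in Theorems \ref{lower} and \ref{crit} are not monotonic. Also, for $A\ge4B$ we do not determine the best exponent for general $\alpha$-separated sequences.
\end{rem}

\section{Basic estimates and establishing Theorem \ref{sep}}

We work on $\T=\R/\Z$. Unspecified integrals, the norms $\|\cdot\|_p$ and the measure $|\cdot|$ of a set refer to Lebesgue measure. We write $\bar f:=f-\int f$ and $\psi_n:=\psi(q_n)$, and $\chi_n$ is the indicator function of the arc $\|y-\gamma\|\le\psi_n$. Three standard facts will be used.

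\noindent\textbf{Fact 1} (Selberg; see \cite[Chapter 1]{Mo}). For any arc $I$ and any $H\in\N$ there are trigonometric polynomials $f^-\le\one_I\le f^+$ of degree at most $H$ with $\|f^\pm-\one_I\|_1\le1/H$.

\noindent\textbf{Fact 2} (see \cite[\S4]{PVZZ}). For $q,q'\in\N$ and $0<\delta,\delta'\le1/2$, the set where both $\|qx-\gamma\|\le\delta$ and $\|q'x-\gamma\|\le\delta'$ has Lebesgue measure $4\delta\delta'+O\big((q,q')\min(\delta/q,\delta'/q')\big)$. The implied constant is absolute.

\noindent\textbf{Fact 3} (\cite[Lemma 1.5]{Ha}). Suppose that $\phi_n\ge2\psi_n$ and that $\int\big(\sum_{n\in I}\bar\chi_n(q_nx)\big)^2\dd\mu\ll\sum_{n\in I}\phi_n$ for all finite intervals $I\subset\N$. Then $R(x,N)=2\Psi(N)+O(\Phi^{1/2}(\log(\Phi+2))^{3/2+\ve})$ for $\mu$-almost all $x$, where $\Phi=\sum_{n\le N}\phi_n$.

\begin{proof}[Proof of Theorem \ref{sep}]
Let $f_n^\pm$ be given by Fact 1 for $\chi_n$, with $H=n^3$. Fix a sign and put $u_n:=\overline{f_n^\pm}$. For $1\le|s|\le n^3$ we have $|\wh u_n(s)-\wh\chi_n(s)|\le n^{-3}$, and $|\wh\chi_n(s)|\le1/|s|$ for all $s\ne0$. Hence
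\begin{equation}\label{sel}
\sum_s|\wh u_n(s)|\ll\log(2n),\qquad\|u_n-\bar\chi_n\|_2\ll n^{-3/2}.
\end{equation}
Let $m\le n$ with $n$ large. A non-zero frequency of $u_m(q_mx)u_n(q_nx)$ has the form $\xi=sq_m-tq_n$ with $1\le|s|\le m^3$ and $t\ne0$. If $m=n$, or $st<0$, or $q_n>2m^3q_m$, then $|\xi|\ge q_n/2$. Otherwise $q_m\ge q_n/(2n^3)\ge q_n^{1/2}$ by \eqref{growth}, so $m\ge m_0$ and $|\xi|\ge q_m^\alpha\ge q_n^{\alpha/2}$. In all cases $|\wh\mu(\xi)|\ll n^{-A/B}$. Therefore, for all $m\le n$,
\[
\int u_m(q_mx)u_n(q_nx)\dd\mu=\int u_m(q_mx)u_n(q_nx)\dd x+O\big(n^{-A/B}\log^2(2n)\big).
\]
Sum this over $m,n\in I$, and use \eqref{sel} and Fact 2 for the Lebesgue integral. This gives $\int(\sum_{n\in I}u_n(q_nx))^2\dd\mu\ll\sum_{n\in I}\phi_n$, where
\[
\phi_n:=2\psi_n+\sum_{m<n}(q_m,q_n)\min\Big(\frac{\psi_m}{q_m},\frac{\psi_n}{q_n}\Big)+n^{-3/2}+n^{1-A/B}\log^2(2n).
\]
Since $\overline{f_n^-}-n^{-3}\le\bar\chi_n\le\overline{f_n^+}+n^{-3}$, the same bound holds with $\bar\chi_n$ in place of $u_n$. Now apply Fact 3.
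\end{proof}

\section{Establishing Theorem \ref{upper} modulo a moment estimate}

In this section and the next, $\cA$ is as in Theorem \ref{upper}, and we put $k=1$ in the lacunary case. Implied constants may depend on $\cA$, $\mu$, $A$, $B$ and $r$.

\subsection{A mechanism for bounding integrals against $\mu$}

Call a real Lipschitz function $u$ on $\T$ a \emph{$\delta$-bump} if
\[
\int u=0,\qquad\|u'\|_1\le1,\qquad\|u\|_1\le\delta.
\]
Then $|u|\le1$. For $H\ge1$ let $P_H(x):=\sum_{\xi\in\Z}e^{-|\xi|/H}e^{2\pi i\xi x}$ be the Poisson kernel. It is positive and has integral $1$, and its closed form shows that $|P_H'|\le2\pi HP_H$. The following estimate is proved in \S\ref{secprop}.

\begin{prop}\label{mom}
Let $r\ge2$ be even, let $H\ge1$, and let $I\subset\N$ be a finite set with $q_n\ge H^k$ for all $n\in I$. If $u_n$ is a $\delta_n$-bump and $\Delta:=\sum_{n\in I}\delta_n$, then
\[
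\int\Big(\sum_{n\in I}u_n(q_nx)\Big)^rP_H(x)\dd x\ll\Delta+\Delta^{r/2}.
\]
\end{prop}

Write $P_{(N)}$ for $P_H$ with $H=q_N^{1/k}$, and $\|g\|_{(N)}:=(\int|g|^rP_{(N)})^{1/r}$. Bounding the terms with $n<N$ trivially, we obtain for every finite $I$
\begin{equation}\label{mom2}
\Big\|\sum_{n\in I}u_n(q_nx)\Big\|_{(N)}\ll\#\{n\in I:n<N\}+\Delta^{1/r}+\Delta^{1/2}.
\end{equation}
For functions with absolutely convergent Fourier series, write $f\prec g$ if $|\wh f(\xi)|\le\wh g(\xi)$ for all $\xi\in\Z$. This relation is preserved by sums, products and integer dilations. Below, $\sum_N$ denotes a sum over $N=1,2,4,8,\dots$.

\begin{lem}\label{comp}
If $f\prec g$, then $\big|\int f\dd\mu\big|\ll\sum_NN^{-A/B}\int gP_{(N)}$.
\end{lem}

\begin{proof}
It suffices to show that $|\wh\mu(\xi)|\ll\sum_NN^{-A/B}\wh{P_{(N)}}(\xi)$ for $\xi\in\Z$. Let $N$ be the least power of $2$ with $|\xi|\le q_N^{1/k}$, so that $\wh{P_{(N)}}(\xi)\ge1/e$. If $N\le2$ we are done. Otherwise $|\xi|>q_{N/2}^{1/k}$, and so $|\wh\mu(\xi)|\ll N^{-A/B}$ by \eqref{decay} and \eqref{growth}.
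\end{proof}

\subsection{Blocks and their majorants}

Choose $0=n_0<n_1<\cdots$ so that each block $I_l:=(n_{l-1},n_l]$ satisfies $1\le\sum_{n\in I_l}\psi_n\le3/2$. Fix $L=2^j$ with $j\ge1$. On $\R$, convolve the indicator function of the interval $|y-\gamma|\le(1\pm1/L)\psi_n$ with the uniform probability density on $|y|\le\psi_n/L$. Let $f_n^\pm$ now denote the periodisation of the result. Then $0\le f_n^-\le\chi_n\le f_n^+$, $\int f_n^\pm=2(1\pm1/L)\psi_n$, and
\begin{equation}\label{trap}
|\wh{f_n^\pm}(s)|\ll\min\Big(\psi_n,\frac1{|s|},\frac L{\psi_ns^2}\Big)\qquad(s\ne0).
\end{equation}
For $\cJ\subseteq[1,L]$ put
\[
Y_l^\pm(x):=\sum_{n\in I_l}\overline{f_n^\pm}(q_nx)\ge-6,\qquad S_\cJ^\pm:=\sum_{l\in\cJ}Y_l^\pm.
\]
As $R$ and $\Psi$ are non-decreasing in $N$,
\begin{equation}\label{sand}
\max_{N\le n_L}|R(x,N)-2\Psi(N)|\le6+\max_\pm\max_{l\le L}|S^\pm_{[1,l]}(x)|.
\end{equation}
From now on we fix the sign and omit it.

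Let $\varphi_\delta(y):=\sum_{m\in\Z}e^{-|y+m|/\delta}$. Then $\wh\varphi_\delta(s)=2\delta/(1+4\pi^2\delta^2s^2)$, and $\bar\varphi_\delta/4$ is a $\delta$-bump. The right hand side of \eqref{trap} is $\ll\wh\varphi_{2^{-i}\psi_n}(s)$, where $i\in[0,j]$ is chosen so that $2^i$ is as close as possible to $\psi_n|s|$. Hence, for an absolute constant $C$,
\[
Y_l\prec G_l:=C\sum_{i=0}^j\sum_{n\in I_l}\bar\varphi_{2^{-i}\psi_n}(q_nx).
\]
Let $\nu_\cJ(N)$ be the number of $n<N$ in $\bigcup_{l\in\cJ}I_l$. Applying \eqref{mom2} for each $i$ and summing, we get
\begin{equation}\label{G}
\Big\|\sum_{l\in\cJ}G_l\Big\|_{(N)}\ll j\,\nu_\cJ(N)+(\#\cJ)^{1/2}.
\end{equation}

When $A=rB$, these estimates just fail to bound the $r$-th moment of $S_\cJ$. The next lemma removes the diagonal terms and still obtains a tail bound.

\begin{lem}\label{tail}
Let $r\ge4$, $\ell:=\#\cJ\ge1$ and $t>0$. Then
\[
\mu(|S_\cJ|\ge t)\ll t^{-r}\big(\ell^{r/2}+(j^r+t)\ell\big).
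\]
\end{lem}

\begin{proof}
All sums over $l$ are over $\cJ$. Put $S:=S_\cJ$, $Z:=S^r-\sum Y_l^r$ and $\Sigma:=\sum|Y_l|^{r-1}$. We first show that, pointwise,
\begin{equation}\label{pt}
\min(|S|,t)^r\le Z+(t+12r\ell)\Sigma.
\end{equation}
Let $y:=\max|Y_l|$ and $\sigma:=\sum|Y_l|$. If $y\le t$, then $S^r\le Z+t\Sigma$. Suppose that $y>t$. Since $Y_l\ge-6$, we have $S\ge\sigma-12\ell$. By convexity,
\[
S^r\ge y^r+ry^{r-1}(S-y)\ge y^{r-1}\sigma-12r\ell y^{r-1}\ge\sum Y_l^r-12r\ell\Sigma.
\]
Thus $Z+12r\ell\Sigma\ge0$, while $t^r\le t\Sigma$. This proves \eqref{pt}.

Next, $0\le f_n(y)\ll\varphi_{\psi_n}(y-\gamma)$. Hence
\[
|Y_l|\ll1+\sum_{n\in I_l}\varphi_{\psi_n}(q_nx-\gamma)\prec1+\sum_{n\in I_l}\varphi_{\psi_n}(q_nx).
\]
By \eqref{mom2} the last function has norm $\|\cdot\|_{(N)}\ll N$. As $A/B\ge r$, Lemma \ref{comp} gives $\int|Y_l|^{r-1}\dd\mu\ll\sum_NN^{-r}N^{r-1}\ll1$. Therefore $\int\Sigma\dd\mu\ll\ell$.

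Finally, $Z$ is a polynomial in the $Y_l$ with non-negative coefficients, so $Z\prec\widetilde Z:=(\sum G_l)^r-\sum G_l^r$. Given $N$, let $l_*$ be the largest $l\in\cJ$ with $\min I_l<N$, or any element of $\cJ$ if there is no such $l$. Put $G':=\sum_{l\ne l_*}G_l$ and $c(N):=\sum_{l:\,n_l<N}n_l$. Then $\nu_{\cJ\setminus\{l_*\}}(N)\le\min(N,c(N))$, so \eqref{G} gives
\[
\|G_{l_*}\|_{(N)}\ll jN,\qquad\|G'\|_{(N)}\ll j\min(N,c(N))+\ell^{1/2}.
\]
As $r$ is even, $\widetilde Z\le(G_{l_*}+G')^r-G_{l_*}^r\le2^r(|G'||G_{l_*}|^{r-1}+|G'|^r)$. By H\"older's inequality,
\[
\int\widetilde ZP_{(N)}\ll(jN)^{r-1}\big(jc(N)+\ell^{1/2}\big)+\ell^{r/2}.
\]
Now $\sum_Nc(N)/N=\sum_l\sum_{N>n_l}n_l/N\le2\ell$. So Lemma \ref{comp} yields $|\int Z\dd\mu|\ll j^r\ell+\ell^{r/2}$. Integrating \eqref{pt} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{upper} modulo Proposition \ref{mom}}

We claim that for $\lambda\ge1$
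\begin{equation}\label{max}
\mu\Big(\max_{l\le L}|S_{[1,l]}|>20\lambda\Lambda(L)\Big)\ll\lambda^{-r}+L^{-1/6}.
\end{equation}
For $0\le i\le j$, cut $[1,L]$ into $2^i$ intervals of $2^{-i}L$ integers each; these are the intervals of level $i$. Every $[1,l]$ is a disjoint union of such intervals, at most one from each level.

Suppose that $r=2$. By Lemma \ref{comp}, \eqref{G} and $A>2B$,
\[
\sum_{\cJ\text{ of level }i}\int S_\cJ^2\dd\mu\ll\sum_NN^{-A/B}(j^2N^2+L)\ll L.
\]
The Cauchy--Schwarz inequality gives $\int\max_lS_{[1,l]}^2\dd\mu\ll j^2L$, and \eqref{max} follows.

Suppose that $r\ge4$. Put $t_i:=\lambda2^{-i/10}L^{1/2}$. Then $t_i\ge L^{2/5}\gg j^r$ and $\sum t_i<20\lambda L^{1/2}$. By Lemma \ref{tail}, the left hand side of \eqref{max} is
\[
\ll\sum_{i=0}^j\big(2^i(2^{-i}L)^{r/2}t_i^{-r}+Lt_i^{-3}\big)\ll\lambda^{-r}\sum_{i\ge0}2^{i(1-2r/5)}+jL^{-1/5}.
\]
This proves \eqref{max}.

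Take $\lambda=\omega(2^{j-1})$. By \eqref{sand} and the Borel--Cantelli lemma, for $\mu$-almost all $x$ and all large $j$,
\[
\max_{N\le n_L}|R(x,N)-2\Psi(N)|\ll\Lambda(L/2)\,\omega(L/2).
\]
Since $\Psi(N)\ge L/2$ for $n_{L/2}<N\le n_L$, the theorem follows.\qed

\section{Establishing Proposition \ref{mom}}\label{secprop}

\subsection{Lacunary sequences}

If $g$ is Lipschitz, $v\in L^1(\T)$ and $q\in\N$, then
\begin{equation}\label{parts}
\Big|\int g(x)v(qx)\dd x-\int g\int v\Big|\le\frac{\|v\|_1\|g'\|_1}q.
\end{equation}
Indeed, $\bar v$ has a periodic primitive bounded by $\|v\|_1$, and we integrate by parts.

Relabel so that $I=\{1,\dots,N\}$. Thus $q_1\ge H$ and $q_{n+1}\ge Kq_n$. Put $P:=P_H$, $F_n:=\sum_{m\le n}u_m(q_mx)$ and $D_n:=1+|F_n|$, with $F_0=0$. For integers $a\ge0$ let
\[
M_a:=\max_{0\le n\le N}\int D_n^aP,\qquad V_a:=\max_{1\le n\le N}\frac{\|(F_{n-1}^aP)'\|_1+\|(D_{n-1}^aP)'\|_1}{q_n}.
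\]
Then $1=M_0\le M_1\le\cdots$ and $V_0\le4\pi$. We have $D_{n-1}\le n$, and $D_{n-1}\le(n-m+1)D_{m-1}$ for $m<n$. So the derivatives of $F_{n-1}^{a+1}P$ and $D_{n-1}^{a+1}P$ are almost everywhere
\[
\ll_a nHD_{n-1}^aP+\sum_{m<n}q_m(n-m+1)^aD_{m-1}^aP\,|u_m'(q_mx)|.
\]
By \eqref{parts}, $\int D_{m-1}^aP|u_m'(q_mx)|\le M_a+V_a$. Lacunarity therefore gives $V_{a+1}\ll_a M_a+V_a$, and by induction $V_a+V_{a+1}\ll_a M_a$.

Now $F_n^r-F_{n-1}^r=rF_{n-1}^{r-1}u_n(q_nx)+O(D_{n-1}^{r-2}|u_n(q_nx)|)$. Multiply by $P$, integrate using \eqref{parts}, and sum. For every $n\le N$ we find
\[
\int F_n^rP\ll\Delta(V_{r-1}+M_{r-2}+V_{r-2})\ll\Delta M_{r-2}.
\]
Hence $M_r\ll1+\Delta M_{r-2}$, and $M_r\ll(1+\Delta)^{r/2}$ by induction on even $r$. Thus $\int F_N^rP\ll\Delta(1+\Delta)^{r/2-1}$, as required.\qed

\subsection{Sequences contained in $\cA_\cS$}

Each $q_n\ge H^k$ is divisible by a power of some $p_i$ which is at least $H$. Splitting $I$ into $k$ classes, we may assume that all $q_n$ with $n\in I$ are multiples of one integer $c\ge H$. If $f\ge0$ has period $1/c$, then only the frequencies of $P_H$ in $c\Z$ contribute to $\int fP_H$. Hence $\int fP_H\le\sum_se^{-|s|}\int f$. So it suffices to prove that $F:=\sum_{n\in I}u_n(q_nx)$ satisfies
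\begin{equation}\label{leb}
\|F\|_r\ll\Delta^{1/2}+\Delta^{1/r}
\end{equation}
for every finite $I$. We may assume that $r$ is a power of $2$. Indeed, if $r'>r$ is a power of $2$, we can use $\|F\|_r\le\|F\|_{r'}$ when $\Delta\ge1$, and $F^r\le F^2+F^{r'}$ when $\Delta<1$.

Let $\cM_df(x):=d^{-1}\sum_{i=0}^{d-1}f(x+i/d)$. This operator retains exactly the frequencies divisible by $d$. For $d\in\cA_\cS$, the operator $\Pi_d:=\prod_{i=1}^k(\cM_d-\cM_{dp_i})$ retains the frequencies $ds$ with $s$ coprime to $p_1\cdots p_k$. Its norm on $L^1$ is at most $2^k$. For a finite sum of real functions $f_d=\Pi_df_d$ we have
\begin{equation}\label{sq}
\Big\|\sum_df_d\Big\|_r\ll\Big\|\sum_df_d^2\Big\|_{r/2}^{1/2}.
\end{equation}
To see this, note that for fixed $i$ the operators $\cM_{p_i^a}$ are conditional expectations onto a decreasing sequence of $\sigma$-algebras. By Burkholder's theorem \cite{Bu}, changing the signs of martingale differences changes the $L^r$ norm of their sum by at most a factor depending on $r$. Applying this $k$ times, we may multiply each $f_d$, where $d=\prod p_i^{a_i}$, by $\epsilon_{1,a_1}\cdots\epsilon_{k,a_k}$, for any choice of signs $\epsilon_{i,a}$. Averaging over the signs and using Khintchine's inequality $k$ times gives \eqref{sq}.

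Define $u_{n,d}$ by $\Pi_du_n(y)=2^kd^{-1}u_{n,d}(dy)$. As $\Pi_d$ commutes with differentiation, $u_{n,d}$ is a $d\delta_n$-bump. Moreover $u_n=\sum_{d\in\cA_\cS}\Pi_du_n$ uniformly, and $u_{n,d}(q_nx)$ lies in the range of $\Pi_{q_n}$. By the triangle inequality and \eqref{sq},
\begin{equation}\label{dsum}
\|F\|_r\ll\sum_{d\in\cA_\cS}\frac1d\Big\|\sum_{n\in I}u_{n,d}^2(q_nx)\Big\|_{r/2}^{1/2}.
\end{equation}
If $r=2$, the norm on the right is at most $d\Delta$. If $r\ge4$, observe that $\int u_{n,d}^2\le d\delta_n$ and that $\frac12\overline{u_{n,d}^2}$ is a $d\delta_n$-bump. By \eqref{leb} for $r/2$, the norm is then
\[
\ll d\Delta+(d\Delta)^{1/2}+(d\Delta)^{2/r}\ll d(\Delta+\Delta^{2/r}).
\]
Since $\sum_{d\in\cA_\cS}d^{-1/2}<\infty$, \eqref{leb} follows from \eqref{dsum} by induction.\qed

\section{Preliminaries for the examples}

From now on $\cA=\cA_\cS$ and $b:=p_1\cdots p_k$. We use the standard fact that the Fej\'er mean of degree $H\ge2$ of a function of total variation $V$ differs from it by $O(VH^{-1}\log H)$ in $L^1$.

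\subsection{Assembling a measure from densities}

\begin{lem}\label{glue}
Let $T_j$ be integers with $T_1\ge4$ and $T_{j+1}\ge8T_j$. Let $\rho_j\le b^{T_j}$ be probability densities on $\T$ with $|\wh\rho_j(\xi)|\le T_j^{-A}$ for all integers $\xi\ne0$. Let $V_j$ be a union of at most $b^{3T_j}$ arcs. Then there is a probability measure $\mu$ on $\I$ satisfying \eqref{decay} such that
\[
\mu\{x:b^{T_j}x\in V_j\text{ for infinitely many }j\}=
\begin{cases}0&\text{if }\sum_j\int_{V_j}\rho_j<\infty,\\[1ex]1&\text{if }\sum_j\int_{V_j}\rho_j=\infty.\end{cases}
\]
\end{lem}

\begin{proof}
Let $\sigma_j$ be the Fej\'er mean of $\rho_j$ of degree $H_j:=b^{6T_j}$. The finite sums $\sum\xi_jb^{T_j}$ with $|\xi_j|\le2H_j$ are all distinct. Hence the products $\prod_{j\le J}\sigma_j(b^{T_j}x)$ are probability densities. They converge weakly to a measure $\nu$ on $\T$ with $\wh\nu(\sum\xi_jb^{T_j})=\prod\wh\sigma_j(\xi_j)$ for $|\xi_j|\le H_j$, and with no other non-zero coefficients. If $j$ is the largest index with $\xi_j\ne0$, this coefficient has modulus at most $T_j^{-A}$, and its frequency has modulus at most $2b^{7T_j}$. Thus $|\wh\nu(\xi)|\ll(\log(2+|\xi|))^{-A}$.

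Apply Fact 1 to the components of $V_j$. This gives polynomials $f_j^-\le\one_{V_j}\le f_j^+$ of degree at most $H_j$, and
\[
\pi_j^\pm:=\int f_j^\pm\sigma_j=\int_{V_j}\rho_j+O\Big(b^{4T_j}\frac{\log H_j}{H_j}\Big)=\int_{V_j}\rho_j+O(2^{-T_j}).
\]
Let $B_j:=\{x:b^{T_j}x\in V_j\}$. Since the sums above are distinct, $\pi_j^-\le\nu(B_j)\le\pi_j^+$, and $\nu(B_i\cap B_j)\le\pi_i^+\pi_j^+$ for $i\ne j$. The Borel--Cantelli lemma and its second moment converse \cite[Lemma 2.3]{Ha} give the stated dichotomy for $\nu$.

It remains to obtain decay at real frequencies. As $\nu$ has no atoms, there is a smooth $\phi\ge0$, compactly supported in $(0,1)$, with $\int\phi\dd\nu=1$. Put $\mu:=\phi\nu$. Then $\wh\mu(t)=\sum_\xi\wh\nu(\xi)\wh\phi(t-\xi)$ satisfies \eqref{decay}, and $\nu$-null sets are $\mu$-null.
\end{proof}

\subsection{Almost independent denominators}

Let $T$ be a large integer. In what follows $o(\cdot)$ refers to $T\to\infty$. Put
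\[
w:=\lfloor(\log T)^2\rfloor,\qquad\tau:=\lfloor(\log\log T)^2\rfloor,\qquad
\cQ:=\Big\{\prod_{i=1}^kp_i^{w\tau a_i}:a_i\in\Z,\ 0\le a_i<\frac T{w\tau}\Big\}.
\]
Thus $\#\cQ\asymp(T/w\tau)^k=T^{k-o(1)}$, and $e^{-w}$ is eventually smaller than any fixed power of $1/T$. We need a special case of a theorem of Evertse \cite[Corollary 1]{Ev}. Write $x^*$ for the largest divisor of $x\ne0$ that is coprime to $b$.

\begin{thE}
For each $n\ge2$ there are only finitely many tuples of non-zero integers with $\gcd(x_1,\dots,x_n)=1$ and $x_1+\dots+x_n=0$, with no vanishing proper subsum, and with $x_1^*\cdots x_n^*\le\max|x_i|^{1/2}$.
\end{thE}

\begin{lem}\label{ind}
Fix $a\in\N$ and $C>0$. Let $f:\T\to[-2,2]$ have total variation at most $e^{Cw}$, and let
\[
F(x)=\sum_{J\subseteq\cQ,\ \#J=a}c_J\prod_{Q\in J}\bar f(Qx),\qquad|c_J|\le1.
\]
If $T$ is large in terms of $a$, $C$ and $\cS$, then $|\int F|\le e^{-w}$, and $|\wh F(\xi)|\le\max_{s\ne0}|\wh f(s)|^a+e^{-w}$ for all $\xi\in\Z$.
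\end{lem}

\begin{proof}
Put $H:=\lceil e^{(C+3)w}\rceil$. We claim that there is no relation $\sum_{i=1}^ns_iQ_i=0$ with $1\le n\le2a$, distinct $Q_i\in\cQ$ and integers $0<|s_i|\le2H$. Otherwise take a shortest one and divide its terms by their greatest common divisor. This gives integers $x_i$ with $x_i^*\le2H$. By Theorem E, $\max|x_i|\le e^{O(w)}$. So $Q_1/Q_2=x_1s_2/(x_2s_1)$ has numerator and denominator at most $e^{O(w)}$. But $Q_1/Q_2\ne1$ is the $w\tau$-th power of a rational number, so one of them is at least $2^{w\tau}$. For large $T$ this is a contradiction.

Replace $\bar f$ by its Fej\'er mean of degree $H$. This changes $F$ by at most $T^{O(1)}e^{-2w}\le e^{-w}$ in $L^1$. The frequencies of the new function are sums $\sum_{Q\in J}s_QQ$ with $0<|s_Q|\le H$. By the claim these are non-zero and distinct, and the lemma follows.
\end{proof}

\section{Establishing Theorems \ref{lower} and \ref{crit}}

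\subsection{Proof of Theorem \ref{lower}}

The following statement is purely probabilistic, and is proved in the Appendix. Given $L$, $\lambda$ and $d\in\N$, put $\ell:=L/d$ and
\[
\cV:=\Big\{x\in\Z^d:\ \max_{l\le d}\Big|\sum_{i\le l}(x_i-\ell)\Big|\ge\lambda\Lambda(L)\Big\}.
\]

\begin{lem}\label{poly}
Let $r\ge2$ be even, let $L$ be large in terms of $r$, and let $1\le\lambda\le\log_2L$. Then there are $d\in\N$ and real polynomials $G$ and $\Theta_M$ in $d$ variables, for all large $M\in\N$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\Theta_M\ge G^2$, and the degree and coefficients of $\Theta_M$ are bounded independently of $M$.
\item[\rm(ii)] If $X$ has independent binomial coordinates with parameters $(M,\ell/M)$, then $\E[\Theta_M(X)p(X)]=\E[p(X)]$ for every polynomial $p$ of degree at most $r+1$.
\item[\rm(iii)] If $X$ has independent Poisson coordinates of mean $\ell$, then $\E[G(X)^2\one_\cV(X)]\gg_r\lambda^{-r}$.
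\end{itemize}
\end{lem}

\noindent\emph{Step 1: One density.} Fix $L$ and $\lambda$ as in the lemma, and let $T\to\infty$. Discard fewer than $d$ elements of $\cQ$, and cut the rest into $d$ consecutive groups of the same size $M=T^{k-o(1)}$. Let $\chi$ be the indicator function of the arc $\|y-\gamma\|\le\ell/(2M)$. Let $X_i(x)$ be the sum of $\chi(Qx)$ over the $i$-th group, and put
\[
\rho:=\Theta_M(X_1,\dots,X_d)\ge0,\qquad V:=\{x:(X_1(x),\dots,X_d(x))\in\cV\}.
\]
As $\chi^2=\chi$, we can expand $\rho=\sum_Jc_J\prod_{Q\in J}\bar\chi(Qx)$ over sets $J$ of bounded size.

To find the $c_J$, replace the $\chi(Qx)$ by independent Bernoulli variables $\beta_Q$ of mean $\ell/M$. Then $c_J$ is the expectation of the mixed difference of $\Theta_M(X)$ in the variables $\beta_Q$, $Q\in J$. So $c_J=O(1)$ by (i). Also, $c_J$ is a multiple of $\E[\Theta_M(X)\prod_{Q\in J}(\beta_Q-\ell/M)]$. Here we may average the product over all permutations within the groups. For $J\ne\emptyset$ this turns it into a polynomial in $X$ of mean zero and degree at most $\#J$. By (ii), $c_J=0$ for $1\le\#J\le r+1$, and $c_\emptyset=1$. Since $A<(r+2)k$, Lemma \ref{ind} gives
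\[
\int\rho=1+o(1),\qquad\max_{\xi\ne0}|\wh\rho(\xi)|\ll M^{-(r+2)}=o(T^{-A}).
\]
Expanding monomials in the $X_i$ in the same way, we see from Lemma \ref{ind} that their Lebesgue integrals tend to the moments of independent Poisson variables of mean $\ell$. So $(X_1,\dots,X_d)$ converges to these variables in distribution. By (i), (iii) and Fatou's lemma, $\int_V\rho\gg_r\lambda^{-r}$ for large $T$. Finally $\rho\le T^{O(1)}$, and $V$ consists of at most $4\sum_{Q\in\cQ}Q\le b^{3T}$ arcs. Thus, after normalisation, $\rho$ and $V$ are admissible in Lemma \ref{glue} for all large $T$.

\noindent\emph{Step 2: The measure and the function $\psi$.} Choose $\lambda_j\ge1$ with $\lambda_j/\omega(2^j)\to\infty$ and $\sum\lambda_j^{-r}=\infty$. Keep only the large $j$ with $\lambda_j\le j$; the series still diverges. For each such $j$, carry out Step 1 with $L=2^j$, $\lambda=\lambda_j$ and $T=T_j$, where $T_j$ increases rapidly. Let $\mu$ be given by Lemma \ref{glue}. Put $\psi(b^{T_j}Q):=\ell/(2M)$ for the $Q$ used at stage $j$, and $\psi(q_n):=2^{-n}$ for all other $n$. By \eqref{conv}, these other $n$ contribute $O_x(1)$ to $R-2\Psi$ for $\mu$-almost all $x$. Clearly $\Psi(N)\to\infty$, and $\Psi(N)\le2^j$ up to the end of stage $j$.

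For $\mu$-almost all $x$ we have $b^{T_j}x\in V_j$ infinitely often. For each such $j$, the quantity $R(x,N)-2\Psi(N)$ changes by at least $\lambda_j\Lambda(2^j)-O_x(1)$ in absolute value between the start of stage $j$ and the end of one of its groups. At one of these two values of $N$,
\[
\frac{|R(x,N)-2\Psi(N)|}{\Lambda(\Psi(N))\,\omega(\Psi(N))}\ge\frac{\lambda_j\Lambda(2^j)-O_x(1)}{2\Lambda(2^j)\,\omega(2^j)}.
\]
The right hand side tends to infinity.\qed

\subsection{Proof of Theorem \ref{crit}}

The idea in (a) is to make solutions occur in rare large clusters, while leaving the probability of each single solution essentially unchanged. At the critical exponent we cannot afford the factor $w^k$ lost in passing to $\cQ$. We therefore attach to each $Q\in\cQ$ the cell $Q\cD$, where
\[
\cD:=\Big\{\prod_{i=1}^kp_i^{\tau^2a_i}:a_i\in\Z,\ 0\le a_i<\frac w{\tau^2}\Big\}.
\]
The products $Qd$ are distinct and less than $b^{2T}$. Let $\theta=1$ in case (a) and $\theta=2$ in case (b). With $M:=\#\cQ$, define
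\begin{equation}\label{psiT}
\psi_*:=\frac{(\log T)^{-\theta}}{M\,\#\cD}\asymp\frac{\tau^{3k}}{T^k(\log T)^\theta}.
\end{equation}
Let $\chi$ be the indicator function of the arc $\|y-\gamma\|\le\psi_*$, and put
\[
U:=\bigcup_{d\in\cD}\{y:\chi(dy)=1\},\qquad u:=|U|,\qquad\delta:=Mu,\qquad\eta:=2^{k-\tau}.
\]
Note that $\eta=T^{-o(1)}$, and that $\eta$ is eventually smaller than any fixed power of $1/\log T$.

\noindent\emph{Step 1: Removing the large Fourier coefficients of a cell.} We show that $u\sim2\psi_*\#\cD$, so that $\delta\sim2(\log T)^{-\theta}$. We also find a real function $v$ with
\begin{equation}\label{v}
|v|\le\eta,\qquad\|v\|_1\ll u,\qquad|\wh{\one_U}(s)-\wh v(s)|\le3\psi_*\quad(s\in\Z).
\end{equation}
Write $g:=\prod_{i=1}^k(1-\cM_{p_i^\tau})\chi=\chi-v_0$. Then $v_0$ is a signed sum of $2^k-1$ functions $\cM_c\chi$, with $c\mid b^\tau$ and $c\ge2^\tau$. Each of these takes only the values $0$ and $1/c$. So $|v_0|\le\eta$ and $\|v_0\|_1\ll\psi_*$. Both $\chi(dy)$ and $v_0(dy)$ vanish outside
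\[
\Omega_d:=\{y:\|b^\tau dy-b^\tau\gamma\|\le b^\tau\psi_*\}.
\]
For distinct $d,d'\in\cD$ we have $(d,d')/\max(d,d')\le2^{-\tau^2}$, and also $\psi_*\le2^{-\tau^2}$. So Fact 2 gives $|\Omega_d\cap\Omega_{d'}|\ll b^{2\tau}2^{-\tau^2}\psi_*$. Hence the set $\Omega$ of points lying in at least two $\Omega_d$ satisfies $|\Omega|\,\#\cD=o(\psi_*)$. This gives the estimate for $u$.

Let $v(y):=\sum_dv_0(dy)$ outside $\Omega$, and $v:=0$ on $\Omega$. The first two parts of \eqref{v} are clear. Outside $\Omega$ we have $\one_U-v=\sum_dg(dy)$, so these two functions differ by $o(\psi_*)$ in $L^1$. No frequency of $g$ is divisible by any $p_i^\tau$, so the functions $g(dy)$ have disjoint spectra. As $|\wh g|\le2\psi_*$, \eqref{v} follows. Note that $\one_U$ and $v$ are step functions with $e^{O(w)}$ jumps, so Lemma \ref{ind} applies to all the functions below.

\noindent\emph{Step 2: A function that restores positivity.} Write
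\[
e_a[f](x):=\sum_{J\subseteq\cQ,\ \#J=a}\ \prod_{Q\in J}\bar f(Qx).
\]
Put $z:=\eta^{-1/2}v$ and $h:=\one_U+z^2$. Let $Z:=e_1[z]$ and $H(x):=\sum_Qh(Qx)$. By \eqref{v}, $0\le h\le2$ and $\int h\ll u\le1/M$. Each $f\in\{\one_U,z,h\}$ has $f^2\le2h$, and so
\begin{equation}\label{s2}
\sum_Q\bar f(Qx)^2\ll1+H.
\end{equation}
For real numbers with power sums $s_i$ and elementary symmetric functions $e_i$, we have $2e_2=s_1^2-s_2$ and
\[
24e_4=s_1^4-6s_1^2s_2+3s_2^2+8s_1s_3-6s_4\ge\tfrac12s_1^4-O(s_2^2).
\]
Thus $4e_2[h]\ge H^2-O(1)$ and $48e_4[z]\ge Z^4-O(1+H^2)$. For suitable constants $C_1,C_2$ it follows that
\[
\Gamma:=C_1+C_2e_2[h]+48e_4[z]\ge1+H^2+Z^4.
\]
By Lemma \ref{ind}, $\int\Gamma\ll1$, and $|\wh\Gamma(\xi)|\ll u^2+\eta^{-2}u^4\ll u^2$ for $\xi\ne0$. Using $|e_1[\one_U]|\le1+H$, \eqref{s2} and the formula for $e_2$, we also have
\begin{equation}\label{repl}
\big|e_a[\one_U-v]-e_a[\one_U]\big|\ll\eta^{1/2}\big((1+H)(1+|Z|)+Z^2\big)\ll\eta^{1/2}\Gamma\qquad(a=1,2).
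\end{equation}

From now on let $X(x):=\sum_Q\one_U(Qx)$ and $V:=\{x:X(x)\ge1\}$. The set $V$ is a union of at most $b^{3T}$ arcs. Moreover $b^Tx\in V$ precisely when $\|qx-\gamma\|\le\psi_*$ for some $q\in b^T\cQ\cD$.

\noindent\emph{Step 3: Proof of {\rm(a)}.} Fix an integer $m\ge2$, the size of a cluster. For every $n$ we have the identity
\[
\binom Xn=\sum_{a=0}^n\binom{M-a}{n-a}u^{n-a}e_a[\one_U].
\]
Define $\beta>0$ by $\beta\binom{M-1}{m-1}u^{m-1}=1-(M-1)u$, and put
\[
\rho_0:=1-X+\binom X2+\beta\binom Xm=\sum_{a=0}^mc_ae_a[\one_U].
\]
Then $\rho_0\ge0$, because $1-X+\binom X2=(X-1)(X-2)/2$. The choice of $\beta$ makes $c_1=0$. The constant terms of $\binom X2$ and $\beta\binom Xm$ are at most $\delta^2$ and $\delta/m$ respectively. Also $c_0=1+O(\delta)$, and $c_a\ll_m\delta^{1-a}$ for $a\ge2$. Let
\[
\rho:=\rho_0+c_2\big(e_2[\one_U-v]-e_2[\one_U]\big)+\eta^{1/4}\Gamma.
\]
For large $T$, \eqref{repl} shows that $\rho\ge\rho_0\ge0$. By Lemma \ref{ind}, $\int(\rho-\rho_0)\ll\eta^{1/4}$ and $\int\rho=1+o(1)$. The same lemma, with \eqref{psiT} and \eqref{v}, gives
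\[
\max_{\xi\ne0}|\wh\rho(\xi)|\ll_m\delta^{-1}\psi_*^2+\delta^{-m}u^3+\eta^{1/4}u^2\ll_m\frac{\tau^{6k}}{T^{2k}\log T}=o(T^{-2k}).
\]
On $V$ we have $\rho_0\le\binom X2+\beta\binom Xm$. So for large $T$
\[
\int_V\rho\le\delta^2+\frac\delta m+O(\eta^{1/4})\le\frac3{m\log T}.
\]
As $\rho\le T^{O_m(1)}$, the normalised $\rho$ is admissible in Lemma \ref{glue}, with $A=2k$, for every $T\ge T_0(m)$.

Choose integers $n_i$ with $8^{n_i}\ge T_0(2^i)$ and $n_{i+1}\ge2n_i$. Use the construction with $m=2^i$ at each scale $T=8^n$, $n_i\le n<2n_i$, and let $\mu$ be given by Lemma \ref{glue}. For each of these scales put $\psi:=\psi_*$ on $b^T\cQ\cD$; these sets are disjoint. Put $\psi(q_n):=2^{-n}$ for all other $n$. By \eqref{psiT}, the $i$-th range of scales contributes $\sum_{n_i\le n<2n_i}1/\log8^n\asymp1$ to $\sum\psi(q_n)$. It contributes $O(2^{-i})$ to $\sum\int_V\rho$. So the first series diverges and the second converges. By Lemma \ref{glue}, and by \eqref{conv} for the other $n$, we conclude that $\mu(W_\cA(\gamma;\psi))=0$.

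\noindent\emph{Step 4: Proof of {\rm(b)}.} Now $\theta=2$. Put
\[
\rho:=1+X\log T+\big(e_1[\one_U-v]-e_1[\one_U]\big)\log T+\eta^{1/4}\Gamma.
\]
By \eqref{repl}, $\rho\ge1+X\log T$ for large $T$. Hence $\int_V\rho\ge\delta\log T\gg1/\log T$. Since $X=\delta+e_1[\one_U]$, Lemma \ref{ind} gives $\int\rho=1+o(1)$ and
\[
\max_{\xi\ne0}|\wh\rho(\xi)|\ll\psi_*\log T+u^2=o(T^{-k}).
\]
Normalise $\rho$, apply Lemma \ref{glue} with $A=k$ to all large scales $T=8^n$, and define $\psi$ as in Step 3. Then $\sum\psi(q_n)\ll\sum n^{-2}<\infty$, whereas $\sum\int_V\rho=\infty$. Therefore $\mu(W_\cA(\gamma;\psi))=1$.\qed

\section{Appendix: Proof of Lemma \ref{poly}}

Take $d=1$ if $r\ge4$, and $d=\lfloor L^{1/20}\rfloor$ if $r=2$. Implied constants depend only on $r$.

\noindent\emph{Step 1: Matching Gaussian moments.} We construct a finitely valued random vector $Z\in\R^d$ with $\max|Z_i|\ll\lambda\sqrt d$, whose moments of order at most $r+1$ are those of a standard Gaussian vector, and such that
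\begin{equation}\label{Z}
\mathbb P\Big(\sqrt\ell\,\max_l|Z_1+\dots+Z_l|\ge2\lambda\Lambda(L)\Big)\gg\lambda^{-r}.
\end{equation}
The vectors $Z$ and $-Z$ will have the same law, so the moments of odd order vanish.

Let $r\ge4$. Gauss quadrature gives a symmetric law on $r+1$ nodes, with positive weights, which has the Gaussian moments up to order $r$. Let $l_0,\dots,l_r$ be the Lagrange basis polynomials for these nodes. Put mass $\epsilon/2$ at each of $\pm2\lambda$, and subtract $\epsilon(l_i(2\lambda)+l_i(-2\lambda))/2$ from the $i$-th weight. This preserves symmetry and the moments of order at most $r$. The weights stay positive if $\epsilon$ is a small multiple of $\lambda^{-r}$, and \eqref{Z} follows.

Let $r=2$. Define $v^{(l)}\in\R^d$ by $v^{(l)}_i=1/(l-i)$ for $i\ne l$ and $v^{(l)}_l=0$. Put $a:=100\lambda$ and $Z':=\pm a\sqrt d\,v^{(l)}$, where the sign and $l\in[1,d]$ are uniformly random. By Hilbert's inequality the matrix $(v_i^{(l)})$ has norm at most $\pi$. So the covariance matrix $\Sigma$ of $Z'$ has norm at most $\pi^2a^2$. Let $Z=Z'$ with probability $\epsilon:=1/(20a^2)$. Otherwise let $Z=(1-\epsilon)^{-1/2}(I-\epsilon\Sigma)^{1/2}\zeta$, with $\zeta$ uniform on $\{\pm1\}^d$. Then $Z$ has covariance $I$. If $l\ge d/2$, then $Z_1'+\dots+Z_l'\ge a\sqrt d\log(d/2)\ge2\lambda\sqrt d\log L$. This gives \eqref{Z}.

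\noindent\emph{Step 2: Matching Poisson moments.} Let $X$ be as in (iii). Let $C_0=1,C_1,\dots$ be the orthonormal polynomials of the Poisson law of mean $\ell$, with positive leading coefficients. In the variable $y=(x-\ell)/\sqrt\ell$, each Poisson moment is within $O(\ell^{-1/2})$ of the Gaussian one. So for $n\le r+1$ the coefficients of $C_n$, as a polynomial in $y$, are within $O(\ell^{-1/2})$ of those of the normalised Hermite polynomial. For a multi-index $\alpha$ write $C_\alpha(x):=\prod C_{\alpha_i}(x_i)$.

Put $X_i^*:=\lfloor\ell+\sqrt\ell Z_i\rfloor\ge0$ and $m_\alpha:=\E\,C_\alpha(X^*)$. Rounding changes each partial sum by at most $d$, so $\mathbb P(X^*\in\cV)\gg\lambda^{-r}$ by \eqref{Z}. Since $Z$ has Gaussian moments,
\begin{equation}\label{ma}
\sum_{1\le|\alpha|\le r+1}|m_\alpha|\ll d^{r+1}\ell^{-1/2}(\lambda\sqrt d)^{r+1}\longrightarrow0\qquad\text{as }L\to\infty.
\end{equation}
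By the central limit theorem, the Gram matrix of the functions $C_n\one_{|y|\le1}$, $0\le n\le r+1$, tends to an invertible matrix. Hence there are linear combinations $\phi_1,\dots,\phi_{r+1}$ of these functions with $|\phi_n|\ll1$ and $\E[\phi_n(X_1)C_{n'}(X_1)]=\one_{n=n'}$ for $0\le n'\le r+1$. Put $\phi_0:=1$ and $\phi_\alpha(x):=\prod\phi_{\alpha_i}(x_i)$. Let $f^*$ be the density of the law of $X^*$ with respect to that of $X$, and set
\[
f:=\frac12\Big(f^*+1-\sum_{1\le|\alpha|\le r+1}m_\alpha\phi_\alpha\Big).
\]
This function is bounded, and $f\ge f^*/2\ge0$ by \eqref{ma}. So $\E[f(X)\one_\cV(X)]\gg\lambda^{-r}$. Let $\Pi$ be the orthogonal projection onto polynomials of degree at most $r+1$, with respect to the law of $X$. By construction, $\Pi f=1$.

\noindent\emph{Step 3: Passing to polynomials.} Now $L$ and $\lambda$ are fixed. As $r+2$ is even, there are small $\epsilon',c>0$ such that
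\[
\Gamma_0(x):=1+\epsilon'\sum_{i=1}^dC_{r+2}(x_i)\ge c(1+|x|)^{r+1}\qquad(x\in\R^d).
\]
Also $\Pi\Gamma_0=1$. The law of $X$ has exponential moments, so polynomials are dense in its $L^4$ space. Choose a polynomial $G$ close to $\sqrt{f/2}$ in $L^4$, and put $\Theta:=\Gamma_0/2+G^2$. If the approximation is close enough, then (iii) holds, and $\Pi\Theta-1=\Pi(G^2-f/2)$ has such small coefficients that $|\Pi\Theta-1|\le\Gamma_0/4$ on $\R^d$.

Let $\Pi_M$ be the corresponding projection for the binomial law in (ii). The binomial moments converge to the Poisson moments, so $\Pi_M\Theta\to\Pi\Theta$ coefficientwise. For large $M$ we therefore have $|\Pi_M\Theta-1|\le\Gamma_0/2$. Then $\Theta_M:=\Theta+1-\Pi_M\Theta$ satisfies (i), and $\Pi_M\Theta_M=1$, which is (ii).\qed

\end{document}
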